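# Complete fusion of one- and two-dimensional solitons in slowly crossing potential troughs in the cubic-quintic nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two equal solitons, guided by identical intersecting troughs, can fuse into one in the one- and two-dimensional (1D and 2D) cubic-quintic nonlinear Schrödinger equation. The total power is fixed at any value below a threshold that does not depend on the tilt of the troughs. For every sufficiently small tilt, the exactly symmetric pair passes quasi-elastically, while a nearby pair leaves the crossing as a single soliton of twice the power, in either prescribed trough. The asymmetry of this input can be smaller than any given power of the tilt. The fusion is complete: radiation, internal vibrations and the power left in the other trough all vanish with the tilt. We also give a fusion criterion valid at any power, and show that small perturbations cannot fuse slow high-intensity solitons in sufficiently deep troughs.

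**When two identical waveguides cross, two identical beams entering them may leave as one. Simulations show this effect, but cannot tell whether it survives as the input noise tends to zero, or whether it can be made lossless. Here both questions are answered affirmatively for the full wave equation. The proof follows a tiny imbalance through the crossing, and shows that the separating guides amplify it until all the light occupies one of them.**

## I. Introduction

Zeng, Malomed, Mihalache, Li and Zhu [1] simulated collisions of cubic-quintic (CQ) solitons steered by two troughs, with 1% noise added to the input. They found quasi-elastic passage and, at small tilts, merger with spontaneous symmetry breaking (SSB). Merger was seen mainly for flat-top (FT) solitons, and also for slow Gaussian-shaped ones. Phase-dependent coalescence of free 2D FT solitons was later simulated in Ref. [2]. Switching by SSB in nonlinear waveguide junctions is an older idea [3], which has been realized experimentally [4].

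Rigorous results concern related settings. For static double wells, the SSB bifurcation was established in Ref. [5], and reduced dynamics was justified over long finite times in Refs. [6,7]; see Ref. [8] for CQ coupled-mode reductions. Nonlinear adiabatic theorems [9–11], including the recent one of Bachmann and Schraven [12], follow a single stationary branch protected by a spectral gap. Slow passage through a pitchfork has been analyzed for ordinary differential equations [13,14].

In this work we prove fusion in the model of Ref. [1]. To our knowledge, this is the first proof of that effect. The gap closes twice during the collision, the incoming pair is exponentially unstable, and the solution changes branch. Since the power stays fixed while the collision length tends to infinity, finite-time mode reductions do not apply. The main new tool is a Riccati-type energy inequality, which forces the full field into the asymmetric ground state.

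## II. The model

Let $x\in\mathbb R^D$, $D=1,2$, and let $e$ be the unit vector along $x_1$. A Galilean transformation and shifts bring the model of Ref. [1], with identical troughs, to the form
$$
iE_z=-\tfrac12\nabla^2E+V_sE-|E|^2E+|E|^4E,\qquad s=\Omega z, \tag{1}
$$
$$
V_s(x)=v(x-se)+v(x+se),\qquad v(x)=-A\,\mathrm{sech}(V_0|x|^2).
$$
Here $\Omega=(\Omega_1+\Omega_2)/2>0$ is the tilt. The collision runs from $s=-s_0$ to $s=s_0$, where the field equals $E_{\rm in}$ and $E_{\rm out}$, respectively. Equation (1) is globally well posed in $H^1$, preserves higher regularity [15], and conserves the power $N=\int|E|^2$.

We write $(f,g)=\mathrm{Re}\int f\bar g$, denote the $H^1$ norm by $\|\cdot\|$, and set $\mathrm{dist}(E,U)=\min_\theta\|E-e^{i\theta}U\|$. "Even" and "odd" refer to the symmetry $x_1\to-x_1$ of Eq. (1). The Hamiltonian is
$$
\mathcal H_s(E)=\tfrac12\int\left(\tfrac12|\nabla E|^2+V_s|E|^2-\tfrac12|E|^4+\tfrac13|E|^6\right).
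$$

At frozen $s$, a real stationary state $U$ with propagation constant $b>0$ satisfies $L_-U=0$, where
$$
L_-=-\tfrac12\nabla^2+V_s+b-U^2+U^4,\qquad L_+=L_--2U^2+4U^4 .
$$
Let $\Pi$ project onto $U^\perp=\{w:\int Uw=0\}$. On this space put $\mathcal L(f+ig)=\Pi(L_+f+iL_-g)$ and $\mathcal A=-i\mathcal L$. We call $U$ *stable* if $\mathcal L$ is coercive, i.e., $(\mathcal Lw,w)\ge c\|w\|^2$. Smooth families of states are smooth with values in every $H^k$. Finally, $Q_P$ is the positive ground-state soliton of small power $P$ in the single trough $v$.

**Theorem 1.** *Let $A\ge5V_0$. There is $N_0>0$ such that the following holds for each $N\in(0,N_0)$. There are a number $s_*>0$, even stationary states $U_s$, and stable stationary states $W_s$ $(s>s_*)$, all of power $N$, with*
$$
\|U_s-Q_{N/2}(\cdot-se)-Q_{N/2}(\cdot+se)\|\to0,\qquad \|W_s-Q_N(\cdot-se)\|\to0 \tag{2}
$$
*as $s\to\infty$. Fix any $s_0>s_*$ and any integer $m\ge20$.*

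*(a) Passage. If $E_{\rm in}=U_{s_0}$, then $\mathrm{dist}(E_{\rm out},U_{s_0})=O(\Omega)$.*

*(b) Fusion. For every sufficiently small $\Omega$ there is an input, with odd part $O(\Omega^m)$, such that*
$$
\|E_{\rm in}-U_{s_0}\|\to0,\qquad \mathrm{dist}(E_{\rm out},W_{s_0})\to0\qquad(\Omega\to0).
$$
*The mirror image of this input fuses into the other trough.*

The troughs used in Ref. [1], with $A=10$ and $0.02\le V_0\le0.25$, satisfy $A\ge5V_0$.

## III. Analytical results for soliton families and collisions

### A. Stationary 1D and 2D solitons

The dynamical argument uses only the following properties. They are required for $N$ in an open interval, with smooth dependence on $(s,N)$.

**(C1)** There is a family of even stationary states $U_s=U_{-s}$, $|s|\le s_0$.

**(C2)** There are real odd functions $\xi_s,\eta_s$ and a number $\nu(s)=\nu(-s)$ with
$$
L_+\xi=\nu\eta,\qquad L_-\eta=\xi,\qquad(\xi,\eta)=1 .
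$$
The operator $\mathcal L$ is coercive on the $\mathcal A$-invariant space
$$
\mathcal Y_s=\{y\in U_s^\perp:(\eta,y)=(i\xi,y)=0\},
$$
and $\mathcal A^2+\nu$ is invertible on the odd part of $\mathcal Y_s$.

**(C3)** For some $s_*\in(0,s_0)$, we have $\nu>0$ at $|s|<s_*$, $\nu<0$ at $|s|>s_*$, and $\nu'(s_*)<0$. The integral $S(N)=\int_{-s_*}^{s_*}\sqrt\nu\,ds$ is strictly monotone.

**(C4)** At $s=s_*$, $\mathcal H(E)-\mathcal H(U)\ge c\|E-U\|^4$ for real $E$ of power $N$ near $U$. For $s_*<s\le s_0$ there is a family of stable states $W_s$, tending to $U_{s_*}$ as $s\downarrow s_*$.

**Theorem 2.** *At any power, (C1)–(C4) imply statements (a) and (b) of Theorem 1.*

Theorem 2 is proved in Secs. III B–D. Here we verify (C1)–(C4) and Eq. (2) for small $N$, which then gives Theorem 1. It suffices to take $s\ge0$.

*Linear modes.* Let $\lambda_\pm$ and $\phi_\pm$ be the lowest even and odd eigenvalues and normalized eigenfunctions of $-\frac12\nabla^2+V_s$, with $\phi_\pm>0$ at $x_1>0$. To see that they exist, use the trial function $(x_1-s)_+\exp(-3V_0|x-se|^2/2)$ on the half-space. Since $\mathrm{sech}\,t\ge1-t^2/2$, its Rayleigh quotient is at most $3V_0-2A/3<0$.

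Each eigenvalue is simple in its parity class. As $s\to\infty$, $\phi_\pm$ approach $[\phi_0(\cdot-se)\pm\phi_0(\cdot+se)]/\sqrt2$, where $\phi_0$ is the single-trough ground state [5,16]. The gap above $\lambda_\pm$ in each class is bounded below uniformly in $s$. Hence all $s$-derivatives of $\phi_\pm$ are uniformly bounded.

The splitting $\kappa=\lambda_--\lambda_+>0$ tends to zero, and
$$
\kappa'\le-c\kappa\quad\text{for large }s. \tag{3}
$$
Indeed, at $x_1>0$ we have $\partial_sV_s=-\partial_1V_s+O(e^{-V_0s^2/2})$. Insert this in $\lambda_\pm'=\int\partial_sV_s\,\phi_\pm^2$, and use the eigenvalue equations multiplied by $\partial_1\phi_\pm$. With $\Sigma=\{x_1=0\}$, this gives
$$
-\kappa'=\int_\Sigma\left[(\partial_1\phi_-)^2+|\nabla\phi_+|^2+2(V_s-\lambda_+)\phi_+^2\right]+O(e^{-V_0s^2/2}).
$$
Green's formula gives $\kappa\int_{x_1>0}\phi_+\phi_-=\frac12\int_\Sigma\phi_+\partial_1\phi_-$. Thus the displayed integral is at least $c\kappa$. The same formula, with the Harnack inequality and Hopf lemma, gives $\kappa\ge e^{-Cs}$, so the remainder is negligible. This proves Eq. (3).

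*The even branch.* For $E=\sqrt N u$, the functional $2\mathcal H_s/N$ is the linear energy plus $-\frac N2\int|u|^4+\frac{N^2}3\int|u|^6$. By the gap, real even $u$ of nearly minimal energy are close to $\pm\phi_+$. There the functional is uniformly convex in coordinates on the unit sphere. The implicit function theorem gives the minimizer, unique up to sign:
$$
U_s=\sqrt N\,[\phi_++O(N)],\qquad b=-\lambda_++N\!\int\phi_+^4+O(N^2).
$$
These expansions, and those below, may be differentiated, uniformly in $s$. Since $|U_s|$ is also a minimizer, $U_s>0$. Therefore $L_-$ is coercive on $U_s^\perp$. This gives (C1), and coercivity of $\mathcal L$ on even functions.

*The odd mode.* On odd functions, $\mathcal A$ is a bounded $O(N)$ perturbation of $-i(-\frac12\nabla^2+V_s-\lambda_+)$. A circle centered at zero separates $\pm i\kappa$ uniformly from the remaining spectrum. The corresponding Riesz projection commutes with complex conjugation. Applying it to $\phi_-$ and $i\phi_-$ gives $\hat\xi$ and $i\hat\eta$, with $\hat\xi,\hat\eta$ real and
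$$
L_+\hat\xi=\mu_+\hat\eta,\qquad L_-\hat\eta=\mu_-\hat\xi .
$$
The first-order corrections to $\hat\xi,\hat\eta$ are orthogonal to $\phi_-$. Hence
$$
\mu_\pm=\kappa+N\left[\int\phi_+^4-(2\pm1)\int\phi_+^2\phi_-^2\right]+O(N^2).
$$
Positivity of $L_-$ gives $\mu_->0$. Rescaling $\hat\xi,\hat\eta$ now yields (C2), with $\nu=\mu_+\mu_-$. Indeed, the odd part of $\mathcal Y_s$ is the complementary spectral subspace, and it is $O(N)$-close to the orthogonal complement of $\phi_-$.

Put $\gamma=\int\phi_0^4$. In the rest of this subsection, $o(1)$ denotes a quantity that is small for $s\ge s_1$, with $s_1$ fixed large and $N$ small. Both integrals in $\mu_\pm$ tend to $\gamma/2$, and their derivatives tend to zero by interpolation. Thus
$$
\mu_+=\kappa-N[\gamma+o(1)],\qquad \mu_-=\kappa+No(1),
$$
$$
\partial_s\mu_+=\kappa'+No(1),\qquad \partial_N\mu_+=-\gamma+o(1),\qquad\partial_N\mu_-=o(1).
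$$
On $[0,s_1]$ we have $\mu_\pm\ge c$, while $\mu_+<0$ for very large $s$. At any zero of $\mu_+$, $\kappa\ge N\gamma/2$, so Eq. (3) gives $\partial_s\mu_+<0$. The zero $s_*$ is therefore unique and simple. It decreases with $N$ and tends to infinity as $N\to0$.

On $[s_1,s_*)$ we have $0<\mu_+\le\mu_-$, whence $\partial_N\sqrt\nu\le-\gamma/4$. On $[0,s_1]$ this derivative is bounded. Thus $S$ strictly decreases for small $N$, which proves (C3).

*The asymmetric branch.* For $s\ge s_1$, every real $u$ of nearly minimal energy has the form
$$
u=(1-\|r\|_{L^2}^2)^{1/2}(\phi_+\cos\vartheta+\phi_-\sin\vartheta)+r,
$$
with small $r\perp\phi_\pm$. The functional is uniformly convex in $r$, with minimizer $r=O(N)$. Its minimum over $r$ is even and $\pi$-periodic in $\vartheta$, hence a smooth function $\Psi$ of $n=\sin^2\vartheta$. In $C^2[0,1]$,
$$
\Psi(n)=\mathrm{const}+\kappa n-N\gamma\,n(1-n)+No(1).
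$$
Consequently $\Psi''\ge N\gamma$ and $\Psi'(1)>0$. Also, $\Psi'(0)$ has the sign of $\nu$, since both give the sign of the lowest odd eigenvalue of $L_+$.

At $s_*$ this yields the quartic bound in (C4). For $s>s_*$, $\Psi$ has a unique nondegenerate minimum $n(s)\in(0,1)$, and $n(s)\to0$ as $s\downarrow s_*$. Taking $\vartheta\in(0,\pi/2)$ defines $W_s$. It is a global minimizer, hence positive, so its operator $L_-$ is coercive on $W_s^\perp$ too. This proves (C4).

Finally, fix $N$ and let $s\to\infty$. The constrained gradient at $Q_N(\cdot-se)$ tends to zero, and its angle $\vartheta$ tends to $\pi/4$. Convexity in $r$ and $n$ gives the second limit in Eq. (2). The first follows in the same way from convexity in the even class.

### B. Quasi-elastic passage

For a smooth stationary family $U_s$ of power $N$, we use Kato's transport [17], as in Ref. [12]:
$$
T_s'=KT_s,\qquad Kf=N^{-1}\Big(U_s'\!\int U_sf-U_s\!\int U_s'f\Big).
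$$
Starting from the identity, $T_s$ maps a reference member $U_{\rm r}$ of the family to $U_s$. It is real and unitary, and $T_s-1$ is smoothing. Write
$$
E=e^{i\theta}T_s(\alpha U_{\rm r}+w),\qquad w\in U_{\rm r}^\perp,\qquad\alpha=(1-\|w\|_{L^2}^2/N)^{1/2}.
$$
Eliminating $\theta_z$ from Eq. (1) gives
$$
w_z=-i\nabla h_s(w)+\Omega F_s(w). \tag{4}
$$
Here $h_s(w)=\mathcal H_s(E)-\mathcal H_s(U_s)$ and
$$
F_s=-\Pi u+\frac{(u,iU_{\rm r})}{\alpha N}\,iw,\qquad u=T_s^{-1}KT_s(\alpha U_{\rm r}+w).
$$

We identify operators and functions with their transports. Then $\nabla h(0)=0$ and $h''(0)=\mathcal L$. Near zero, $h$ and $F$ are smooth on $H^1$, while $F$ and $\nabla h+\frac12\Pi\nabla^2$ are smooth maps of $H^k$ for $k\ge2$. Both $h$ and $F$ respect conjugation, and also reflection if $U_s$ is even.

Suppose $U_s$ is stable, or satisfies (C1) and (C2). For any $M\ge2$, there is a polynomial $\tilde w=\sum_{j\ge1}\Omega^jw_j(s)$ solving Eq. (4) up to $O(\Omega^M)$ in every $H^k$. Indeed, each order requires one inversion of $\mathcal L$. Under (C1) and (C2) all terms are even, so this is possible at $\pm s_*$ too.

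Replace $w$ by $\tilde w+w$, and put
$$
h^\Omega(w)=h(\tilde w+w)-h(\tilde w)-(\nabla h(\tilde w),w)=h(w)+O(\Omega\|w\|^2).
$$
Then
$$
w_z=-i\nabla h^\Omega(w)+\Omega[F(\tilde w+w)-F(\tilde w)]+O(\Omega^M), \tag{5}
$$
$$
\frac{d}{ds}h^\Omega(w)=g(w)+O(\Omega\|w\|^2+\Omega^{M-1}\|w\|), \tag{6}
$$
where $g(w)=\partial_sh(w)+(\nabla h(w),F(w)-F(0))=O(\|w\|^2)$.

**Lemma 1.** *Along a smooth stable family on a compact $s$-interval, $\mathrm{dist}(E,U_s)\le C(d_0+\Omega)$, provided that $\Omega$ and the initial distance $d_0$ are small.*

*Proof.* Here $h^\Omega\asymp\|w\|^2$, so Gronwall's inequality applies to Eq. (6). A small mismatch of power is absorbed by continuing the family in $N$. ∎

Under (C1) and (C2), the same proof applies to even solutions. This proves statement (a).

### C. Transport of a small asymmetry through the crossing

Assume (C1)–(C4), take $M=5m$, and set
$$
z_0=-s_0/\Omega,\qquad z_1=(s_*+\Omega^{2/3})/\Omega .
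$$
All constants below are locally uniform in $N$.

**Lemma 2.** *For all small $\Omega$ there are a power $N_\Omega\to N$ and a solution of Eq. (5) at this power such that*
$$
\|w(z_0)\|=O(\Omega^m),\qquad\|w(z_1)\|=O(\Omega^{m-2}),\qquad h^\Omega(w(z_1))\le-\Omega^{2m+3}.
$$

*Proof. Step 1: separation of the odd mode.* In $H^3$, Eq. (5) reads
$$
w_z=(\mathcal A+\Omega\mathcal B)w+O(\|w\|_{H^3}^2+\Omega^M),
$$
where $\mathcal B$ is smooth, bounded on each $H^k$, and preserves parity. For $X=(q,p)^T$ let $Z_0X=q\xi+ip\eta$. Then
$$
\mathcal AZ_0=Z_0\Gamma_0,\qquad \Gamma_0=\begin{pmatrix}0&1\\-\nu&0\end{pmatrix}.
$$
As in linear superadiabatic theory [18], we construct polynomials $Z=\sum\Omega^jZ_j$ and $\Gamma=\sum\Omega^j\Gamma_j$ with
$$
\Omega\partial_sZ+Z\Gamma=(\mathcal A+\Omega\mathcal B)Z+O(\Omega^M),
$$
where $Z_j$, $j\ge1$, takes values in the odd part of $\mathcal Y_s$. At order $j$, the components along $\xi,i\eta$ determine $\Gamma_j$. The remaining equation is $\mathcal AZ_j-Z_j\Gamma_0=R_j$, with $R_j$ known. By (C2), it has the solution $Z_j=(\mathcal A^2+\nu)^{-1}(\mathcal AR_j+R_j\Gamma_0)$.

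Change the linear operator by an $O(\Omega^M)$ finite-rank term to make this relation exact, and put the difference into the remainder. Temporarily cut off that remainder smoothly, leaving it unchanged for $\|w\|_{H^3}\le\Omega^{m-5}$ and setting it to zero beyond twice this radius. It is then globally $O(\epsilon)$, with $\epsilon=\Omega^{2m-10}$.

Write $w=ZX+d$, with $d\in\mathcal Y_s$ and $d(z_0)=0$. Then
$$
X_z=\Gamma X+O(\Omega\|d\|_{H^3}+\epsilon),\qquad d_z=\mathcal Ad+O(\Omega\|d\|_{H^3}+\epsilon).
$$
The form $(\mathcal Ld,d)+(\mathcal L\mathcal Ad,\mathcal Ad)$ is equivalent to $\|d\|_{H^3}^2$ on $\mathcal Y_s$. It is conserved by the frozen linear flow, and its coefficients vary at rate $O(\Omega)$. Hence $\|d\|_{H^3}\le C\epsilon/\Omega$, and $X_z=\Gamma X+O(\epsilon)$.

Now take the first component of $\Gamma X$ as the new $p$, and remove the resulting $O(\Omega)$ friction term by Liouville's substitution. This multiplies $X$ by a matrix $1+O(\Omega)$ and by a positive scalar bounded above and below. Keeping the notation, we get
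$$
q_z=p+O(\epsilon),\qquad p_z=-\tilde\nu q+O(\epsilon),\qquad\tilde\nu=\nu+O(\Omega). \tag{7}
$$

*Step 2: the unstable incoming interval.* On $[z_0,-z_1]$ we have $\tilde\nu<0$. Let $X^0$ solve the homogeneous version of Eq. (7), with $q^0(z_0)=0$ and $q^0(-z_1)=\Omega^m$. Since $q^0$ is increasing and convex, $p^0(z_0)=O(\Omega^{m+1})$, and $|X^0|\le C\Omega^{m-1}$ on this interval.

For the cut-off equation with $q(z_0)=0$, the value $q(-z_1)$ depends continuously on $p(z_0)$. At fixed $\Omega$ it differs by a bounded amount from a nonzero linear function. We can therefore choose $p(z_0)$ so that $q(-z_1)=\Omega^m$.

The difference $\zeta=X-X^0$ solves Eq. (7), and $\zeta_1$ vanishes at both endpoints. Integrating $(\zeta_1\zeta_2)_z$ and using $\tilde\nu<0$ gives
$$
\int\zeta_2^2\,dz\le C\epsilon\int(|\zeta_1|+|\zeta_2|)\,dz .
$$
The interval has length $O(1/\Omega)$, so Poincaré's inequality yields $\|\zeta_2\|_{L^2}\le C\epsilon\Omega^{-3/2}$. Integrating Eq. (7) then gives $|\zeta|\le C\epsilon\Omega^{-3}$.

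*Step 3: the middle interval.* On $[-z_1,z_1]$ put $\omega^2=\max(\nu,\Omega^{2/3})$ and $I=p^2+\omega^2q^2$. Homogeneous solutions satisfy
$$
|(\ln I)_z|\le|\omega^2-\tilde\nu|/\omega+|(\ln\omega^2)_z| .
$$
Since the zeros of $\nu$ are simple, the first term has a bounded integral. The integral of the second is at most $\frac43\ln(1/\Omega)+C$. Also, $\Omega^{2/3}|X|^2\le I\le C|X|^2$. Thus the propagators in both directions are bounded by $C/\Omega$, and
$$
|X^0|\le C\Omega^{m-2},\qquad|X^0(z_1)|\ge c\Omega^{m+1},\qquad|\zeta|\le C\Omega^{2m-14}.
$$
In particular, $\|w\|_{H^3}=O(\Omega^{m-2})$ on $[z_0,z_1]$. The cutoff is never active, so $w$ solves Eq. (5).

*Step 4: choice of the phase.* By Sturm comparison on short $s$-intervals, $q^0$ has $[S(N)+o(1)]/(\pi\Omega)$ zeros. Its Prüfer angle at $z_1$ is continuous in $N$. By (C3), the variation of this angle over any fixed $N$-interval tends to infinity as $\Omega\to0$. Hence there are $N_\Omega\to N$ for which $p^0(z_1)=0$.

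In the original coordinates, this gives $w(z_1)=q\xi+O(\Omega|q|)$ with $|q|\ge c\Omega^{m+1}$. Therefore
$$
h^\Omega(w(z_1))=\tfrac12\nu q^2+O(\Omega q^2)\le-c\Omega^{2/3}q^2\le-\Omega^{2m+3}.\qquad∎
$$

### D. Fusion

We now show that this tiny energy deficit forces complete fusion. Put $\sigma=s-s_*$, and let primes on scalar quantities denote $d/d\sigma$. We follow the solution of Lemma 2 over $\Omega^{2/3}\le\sigma\le\sigma_0$, where $\sigma_0$ is small and independent of $\Omega$.

*Coordinates.* By (C2), $\mathcal L$ is coercive on the hyperplane $(\eta,r)=0$, where also $(\mathcal Lr,r)\ge(i\xi,r)^2$. Thus $h_s$ has a unique small minimizer $\psi(q,s)=q\xi+O(q^2)$ subject to $(\eta,w)=q$. It is smooth and, by uniqueness, real. The function $\Phi(q,s)=h_s(\psi)$ is even in $q$, and
$$
\nabla h(\psi)=\Phi_q\eta,\qquad h''(\psi)\psi_q=\Phi_{qq}\eta,
$$
$$
\Phi=-\tfrac a2\sigma q^2+\tfrac\beta4q^4+O\big(q^2(\sigma+q^2)^2\big). \tag{8}
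$$
Here $a=-\nu'(s_*)>0$, and $\beta>0$ by (C4).

From now on set
$$
q=(\eta,w),\qquad r=w-\psi(q,s),\qquad p=(i\psi_q,w),\qquad k=h(w)-\Phi .
$$
Taylor's formula gives
$$
k\asymp\|r\|^2,\qquad k\ge\tfrac12p^2-C\|w\|\|r\|^2. \tag{9}
$$
With $\varepsilon=\Omega\|w\|+\Omega^M$, Eq. (5) gives
$$
q_z=p+O(\|w\|\|r\|+\varepsilon). \tag{10}
$$
For any smooth real $\chi(q,s)\in H^1\cap U_{\rm r}^\perp$ we have $(i\chi_q,\psi)=0$. Hence
$$
\frac d{dz}(i\chi,w)=-\Phi_q(\eta,\chi)-(h''(\psi)\chi,r)+O(\|r\|^2+\varepsilon). \tag{11}
$$
For $\chi=\psi_q$ the term linear in $r$ vanishes, so
$$
p_z=-\Phi_q+O(\|r\|^2+\varepsilon). \tag{12}
$$

*Step 1: the deficit increases.* Let $G=-h^\Omega(w)$. While $G\ge\Omega^{2m+3}/2$ and $w$ is small, Eqs. (8) and (9) imply $G+cq^4+c\|r\|^2\le C\sigma q^2$. Thus
$$
q^2\le C\sigma,\qquad\|r\|^2\le C\sigma q^2,\qquad G\le C\sigma q^2. \tag{13}
$$
In particular, $q\ne0$ and $\Omega^{M-1}\le\Omega|q|$.

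The quadratic part of $g$, evaluated at $\xi$, equals
$$
\tfrac12((\partial_s\mathcal L)\xi,\xi)+(\mathcal L\xi,DF(0)\xi)=\tfrac12\nu'+O(\nu).
$$
Since $w=q\xi+O(\sqrt\sigma|q|)$, Eq. (6) yields
$$
G'=\left[\tfrac a2+O(\sqrt\sigma)\right]q^2>0. \tag{14}
$$
By continuity, Eqs. (13) and (14) hold up to $\sigma_0$. Reflecting the input if necessary, we may assume $q>0$.

*Step 2: the deficit becomes almost maximal.* Let $\rho=p/q$, so that $|\rho|\le C\sqrt\sigma$. Equations (8)–(13), together with $\Omega\le\sigma^{3/2}$, give
$$
\Omega\rho'=a\sigma-\beta q^2-\rho^2+O(\sigma^{3/2}),\qquad
\frac{2G}{q^2}\le a\sigma-\tfrac\beta2q^2-\rho^2+C\sigma^{3/2}.
$$
Subtracting, we obtain the key inequality
$$
\Omega\rho'\ge\frac{2G}{q^2}-\frac\beta2q^2-C\sigma^{3/2}. \tag{15}
$$
The energy of all other modes, including radiation, has entered with a favorable sign.

Combining Eqs. (14) and (15) first gives
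$$
\left(\Omega\rho+\beta G/a\right)'\ge\frac{c}{(\ln G)'}-C\sigma^{3/2}.
$$
Put $\ell=\ln(1/\Omega)$ and $\sigma_1=\ell\,\Omega^{2/3}$. On $[\Omega^{2/3},\sigma_1]$, the increase of $\ln G$ is at most $C\ell$. Integration and the Cauchy–Schwarz inequality therefore give
$$
G(\sigma_1)\ge c\sigma_1^2/\ell-C\Omega\sqrt{\sigma_1}-C\sigma_1^{5/2}\ge c'\sigma_1^2/\ell .
$$

Next set $\tilde G=G+a\Omega\rho/(2\beta)$. The same two equations give
$$
\tilde G'\ge\frac a4q^2+\frac{aG}{\beta q^2}-C\sigma^{3/2}\ge a\sqrt{G/\beta}-C\sigma^{3/2}. \tag{16}
$$
Fix $\sigma_2\in(0,\sigma_0]$. On $[\sigma_1,\sigma_2]$, compare $\tilde G$ with
$$
B(\sigma)=(1-\lambda)\frac{a^2(\sigma-\sigma_1)^2}{4\beta}+\frac12\tilde G(\sigma_1),\qquad\lambda=C_1\sqrt{\sigma_2}\le\tfrac12 .
$$
We have $B\ge c[(\sigma-\sigma_1)^2+\sigma_1^2/\ell]$. Considering $\sigma\le2\sigma_1$ and $\sigma\ge2\sigma_1$ separately shows that, uniformly as $\Omega\to0$,
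$$
\Omega\sqrt\sigma/B=o(1),\qquad\sigma^{3/2}/\sqrt B\le C\sqrt{\sigma_2}+o(1).
$$
At a first contact $\tilde G=B$, Eq. (16) would give
$$
\tilde G'\ge[1-C\sqrt{\sigma_2}-o(1)]\,a\sqrt{B/\beta},
$$
whereas $B'\le\sqrt{1-\lambda}\,a\sqrt{B/\beta}$. Choosing $C_1$ large, and then $\sigma_0$ small, excludes such a contact. Thus $\tilde G>B$.

Let $\bar q(s)>0$ minimize $\Phi$. By Eq. (8), $\bar q^2=a\sigma/\beta+O(\sigma^2)$ and $\Phi(\bar q,s)=-a^2\sigma^2/(4\beta)+O(\sigma^3)$. The excess energy $\delta=h^\Omega(w)-\Phi(\bar q,s)$ therefore satisfies
$$
\limsup_{\Omega\to0}\delta(\sigma_2)\le C\sigma_2^{5/2}. \tag{17}
$$
The comparison on the whole interval $[\sigma_1,\sigma_0]$ also gives $\delta\le C\sqrt{\sigma_0}\,\sigma^2$ on $[\sigma_2,\sigma_0]$, for small $\Omega$. Hence $|q/\bar q-1|\le C\sigma_0^{1/4}$ there.

*Step 3: the excess energy vanishes.* In this step $\sigma\in[\sigma_2,\sigma_0]$, and only the terms written $O(\Omega)$ have constants depending on $\sigma_2$.

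Since $\nabla h(\psi)=\Phi_q\eta$, we have $g(\psi)=\Phi_s+f\Phi_q$, with $f=(\eta,F(\psi)-F(0)-\psi_s)$. By coercivity, there is a unique $\chi(q,s)$ such that $(\eta,\chi)=f$ and
$$
(h''(\psi)\chi,r)=(\nabla g(\psi),r)\quad\text{whenever }(\eta,r)=0 .
$$
It is smooth and, by conjugation symmetry, real. Equation (11) gives
$$
g(w)+\frac d{dz}(i\chi,w)=\Phi_s+O(\|r\|^2)+O(\Omega).
$$
Define $\tilde\delta=\delta+\Omega(i\chi,w)-\Omega\bar q'p=\delta+O(\Omega)$. By Eqs. (6) and (12),
$$
\tilde\delta'=J(q)+O(\sigma^{-1/2}\|r\|^2)+O(\Omega),
$$
where
$$
J(q)=\Phi_s(q,s)-\Phi_s(\bar q,s)+\bar q'\Phi_q(q,s).
$$
Both $J$ and $J_q$ vanish at $\bar q$. Between $q$ and $\bar q$, we have $J_{qq}=2a$ and $\Phi_{qq}=2a\sigma$, up to relative errors $O(\sigma_0^{1/4})$. For small $\sigma_0$ it follows that
$$
J\le\frac3{2\sigma}[\Phi(q,s)-\Phi(\bar q,s)].
$$
The term containing $r$ is at most $3k/(2\sigma)$. Thus $\tilde\delta'\le3\tilde\delta/(2\sigma)+O(\Omega)$. With Eq. (17), this yields
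$$
\limsup_{\Omega\to0}\delta(\sigma_0)\le C(\sigma_0/\sigma_2)^{3/2}\sigma_2^{5/2}=C\sigma_0^{3/2}\sigma_2 .
$$
Since $\sigma_2$ is arbitrary, $\delta(\sigma_0)\to0$. Hence $q-\bar q\to0$ and $\|r\|\to0$ at $\sigma_0$.

The only small critical points of $h_s$ are $0$ and $\psi(\pm\bar q,s)$, and $0$ is not stable. By (C4), the other two represent $W_s$ and its mirror image. After a reflection of the input, if needed, $\mathrm{dist}(E,W_s)\to0$ at $s=s_*+\sigma_0$. Lemma 1 carries this convergence along $W_s$ to $s_0$.

At the input, $N_\Omega\to N$, the correction $\tilde w=O(\Omega)$ is even, and $w=O(\Omega^m)$. This proves statement (b), and completes the proofs of Theorems 1 and 2. ∎

### E. High-intensity solitons

The response to small perturbations is different when the quintic term dominates, as it does for FT solitons in deep troughs. Here the two inverse widths, $V_1$ and $V_2$, may differ. The substitution
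$$
x\to x/\sqrt A,\qquad z\to z/A,\qquad E\to A^{1/4}E
$$
gives troughs of unit depth and inverse widths $V_i/A$. It multiplies the cubic term by $A^{-1/2}$.

**Proposition 1.** *In these variables, fix the two inverse widths, the power $N$, and $s_0$. For sufficiently large $A$ there is a smooth stable family $U_s$, $|s|\le s_0$, with $U_{-s}$ the mirror image of $U_s$. For small $\Omega$ and inputs near $U_{-s_0}$,*
$$
\mathrm{dist}(E_{\rm out},U_{s_0})\le C\,[\mathrm{dist}(E_{\rm in},U_{-s_0})+\Omega].
$$
*Thus each trough leaves with the profile it brought, up to this error.*

*Proof.* First drop the cubic term and minimize $\mathcal H_s$ under $\int|E|^2\le N$. The functional is weakly lower semicontinuous and strictly convex in $|E|^2$. Its infimum is negative, because attractive potentials bind in $D\le2$. Hence there is a unique positive minimizer $U$, with multiplier $b\ge0$.

If $b=0$, then $-\frac12\nabla^2U+U^5\ge0$. For small $c$, the function $c|x|^{-1/2}$ is a subsolution at $|x|\ge1$. Comparison gives $U\ge c|x|^{-1/2}$, contradicting $U\in L^2$. Therefore $b>0$, and the power equals $N$.

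Now $L_-$ is coercive on $U^\perp$ and $L_+=L_-+4U^4$, so $U$ is stable. Uniqueness gives continuity in $s$ and the mirror relation. The implicit function theorem gives smoothness, and preserves these properties when the small cubic term is restored. Lemma 1 applies. ∎

## IV. Conclusion

We have proved symmetry-breaking fusion of trough-guided solitons for the full 1D and 2D CQ equation. At any fixed power below $N_0$, it occurs for every sufficiently small tilt, can be triggered by an asymmetry of order $\Omega^m$ for any $m$, and becomes lossless as $\Omega\to0$. Passage and complete fusion thus arise from inputs that converge to the same state. In this regime, no chart in the plane of trough width and tilt can determine the outcome independently of the perturbation.

The fusing inputs are specially constructed, and we do not claim that typical noise produces them. The threshold $N_0$ and the depth required in Proposition 1 are not explicit. The solitons of Theorem 1 are of the Gaussian-shaped type, so the particular FT runs of Ref. [1], at $A=10$ and $b=9$, are not decided here. For other powers, Theorem 2 shows that checking the stationary conditions (C1)–(C4) suffices to establish fusion.
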